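\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}_3}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\bar{\mathbb{F}}_\ell}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

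\begin{document}

\title[The inverse Galois problem up to index one]
{The inverse Galois problem up to index one: counting automorphic forms for groups of type $G_2$ and $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Earlier work}

Fix a prime $\ell$ and a positive integer $t$. Khare, Larsen and Savin \cite[Theorem 1.2]{KLS2}, following Wiese \cite{W} and their own work on symplectic groups \cite{KLS1}, realized $\G_2(\F_{\ell^k})$ as a Galois group over $\Q$ for some multiple $k$ of $t$. For $\ell=3$ their $k$ is even. For odd $\ell$ they also realized one of the groups $\SO_{2n+1}(\F_{\ell^k})$ and $\Omega_{2n+1}(\F_{\ell^k})$, and they obtained the simple group $\Omega_{2n+1}$ when $\ell\equiv3,5\pmod 8$. Zenteno \cite{Ze} has a similar result in type $D$. The method has three steps.
\begin{enumerate}
\item One constructs an automorphic representation with a prescribed tame supercuspidal component at a prime $q$.
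\item One attaches a Galois representation to it.
\item The component at $q$, modelled on the good dihedral primes of \cite{KW}, forces the image modulo $\ell$ to be large and its field of definition to contain $\F_{\ell^t}$.
\end{enumerate}
This gives no restriction on the prime factors of $k/t$. For instance, it does not produce a single odd $k$. The general results that do determine $k$ give up something else: they treat prime fields \cite{MM,Zy}, or take the rank large compared with the field \cite{DR}, or let $\ell$ vary in a set of positive density \cite{DW,ADSW}.

We need the second step in the following form. Fix an isomorphism $\mathbb C\cong\Ql$. Call an irreducible algebraic representation of a classical group \emph{spaced} if the eigenvalues of its infinitesimal character, in the standard representation of the dual group, differ pairwise by at least $2$. Local parameters are always viewed in this standard representation.

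\begin{Thm}\label{reciprocity}
Let $G'$ be the split group $\Sp_{2n}$ or the special orthogonal group of the $E_8$ lattice. Let $\pi$ be a discrete automorphic representation of $G'(\A)$ with the infinitesimal character of a spaced representation.
\begin{enumerate}
\item The representation $\pi$ is tempered. There is an isobaric sum $\Pi$ of self-dual cuspidal representations of general linear groups which has the same parameter as $\pi$ at every place.
\item There is a semisimple $\ell$-adic representation $\rho_\Pi$ of $G_\Q$ whose Frobenius semisimplified Weil--Deligne representation at each prime $v\ne\ell$ is this parameter. It is a direct sum indexed by the summands of $\Pi$.
\end{enumerate}
Conversely, if $\Pi$ is a self-dual cuspidal representation of $\GL_{2n+1}(\A)$ with trivial central character, every member of its global packet occurs exactly once in the discrete spectrum of $\Sp_{2n}$.
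\end{Thm}

This combines \cite[Theorem 1.5.2]{Ar2} and \cite{Tai} with \cite[Theorem 2.1.1]{BLGGT}, \cite{Ca} and \cite{Cl}; spacing excludes non-generic Arthur parameters. The results on which \cite{Ar2} was conditional are supplied by the preprints \cite{AGIKMS,HD}.

\subsection{Main theorem}

For a prime power $Q$ write $\G_2(Q)=\G_2(\F_Q)$ and $\B_n(Q)=\Omega_{2n+1}(\F_Q)$. If $X$ is one of these types, define the \emph{index}
\[
\ind(X,Q)=\gcd\{u\ge1 : X(Q^u)\text{ is a Galois group over }\Q\}.
\]
The theorem of \cite{KLS2} says that the set on the right is non-empty for $\G_2$, and for $\B_n$ in characteristic $\ell\equiv3,5\pmod8$. A positive solution of the inverse Galois problem would say that it contains $1$.

Let $b_n$ be the product of the absolute values of the numerators of $\zeta(-1)$, $\zeta(-3),\dots,\zeta(1-2n)$. Thus $b_n=1$ for $n\le5$, and every prime factor of $b_n$ is irregular.

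\begin{Thm}\label{main}
Let $Q$ be a power of a prime $\ell$, and let $n\ge1$.
\begin{enumerate}
\item We have $\ind(\G_2,Q)=1$.
\item If $\ell$ is odd, then $\ind(\B_n,Q)$ is a positive integer bounded in terms of $n$ alone. It is not divisible by $4$, and it is odd if $Q$ is a square or $n\equiv0,3\pmod4$.
\item If $\ell>2n+1$, then $\ind(\B_n,Q)$ divides $2b_n$.
\end{enumerate}
\end{Thm}

So every $\G_2(Q)$ is the intersection of finitely many groups $\G_2(Q^u)$ that occur over $\Q$. The same is true of $\B_3(Q)$ and $\B_4(Q)$ for $\ell\ge11$. Taking $Q=\ell^{tf}$ for large primes $f$ gives the following statement, which fixes the exponent at any one prime.

\begin{Cor}
Let $\ell$ and $r$ be primes and $t$ a positive integer. There are infinitely many multiples $k$ of $t$, with $k/t$ prime to $r$, such that $\G_2(\F_{\ell^k})$ is a Galois group over $\Q$. The same holds for the simple groups $\Omega_{2n+1}(\F_{\ell^k})$ in each of the following cases:
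\begin{enumerate}
\item $\ell$ is odd, $r=2$, and $tn(n+1)/2$ is even;
\item $\ell>2n+1$, and $r$ is an odd prime not dividing $b_n$.
\end{enumerate}
\end{Cor}

In particular $\G_2(\F_{\ell^k})$ occurs for infinitely many odd $k$ in every characteristic, including $3$. We do not prove that $k=t$ is possible; see Section \ref{last}.

\subsection{Sketch of proof}

Instead of constructing one automorphic form with given local components, we count all of them. We choose the components so that \emph{every} such form has large image modulo $\ell$, and so that the absolute Galois group of the unramified extension of $\Q_\ell$ of degree $t$ permutes the forms. If their number is prime to $r$, some orbit has length prime to $r$, and this controls the field of definition.

For $\B_n$ we count forms on $\Sp_{2n}$. Only the center contributes to the trace formula, as in Gross's work \cite{Gr2}, and this is the source of $b_n$. For $\G_2$ we count, with integer weights, the triality-invariant eigensystems on a definite group of type $D_4$. Triality has been used to prove cases of functoriality in \cite{ChG,Ga}. Here we need no lift from $\G_2$, because the count is a character computation in a finite group. For $\ell\neq7$ the weights isolate one element of order $7$, and the total is exactly $-1$.

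The counts impose congruences on $q$, so we cannot always ask, as \cite{KLS2} does, that $q$ split in all suitable fields of bounded degree. We therefore prove large image criteria which involve only quadratic characters.

\section{Depth zero supercuspidal representations}

\subsection{Tame parameters}

Let $q$ be an odd prime. Let $\xi$ be a root of unity such that $\xi^{q^n+1}=1$ and the numbers $\xi^{q^i}$, $0\le i<2n$, are distinct. As in \cite[\S3]{KLS2}, let $\phi(\xi)$ be the tame orthogonal representation of $W_{\Q_q}$ in which a fixed generator of tame inertia has these eigenvalues. It is irreducible, and its determinant is the unramified quadratic character $\chi_q$.

We also view $\xi$ as a character of the Coxeter torus of $\Sp_{2n}(\F_q)$, which is cyclic of order $q^n+1$. It defines an irreducible cuspidal Deligne--Lusztig representation $R(\xi)$ of dimension $\prod_{i=1}^n(q^{2i}-1)/(q^n+1)$. For $n=3$, let $R(\xi,1)$ be the irreducible cuspidal representation of the split group $\SO_8(\F_q)$ attached to the character $(\xi,1)$ of the torus of order $(q^3+1)(q+1)$. The next result is a special case of \cite{LS} combined with \cite{Mo}; see also \cite{Sa}.

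\begin{Thm}\label{local}
Exactly one irreducible representation of $\Sp_{2n}(\Q_q)$ contains the inflation of $R(\xi)$ to $\Sp_{2n}(\Z_q)$. It contains it once, is supercuspidal, and has parameter $\phi(\xi)\oplus\chi_q$. The same holds for $\SO_8$ and $R(\xi,1)$, with parameter $\phi(\xi)\oplus\chi_q\oplus1$.
\end{Thm}

\subsection{Triality}\label{triality}

Let $\mathbb O$ be Coxeter's order of integral octonions, whose norm form is that of the $E_8$ lattice. Let $H$ be its automorphism group, and let $G$ be the adjoint group of $\SO(\mathbb O)$. These are semisimple groups over $\Z$, of types $\G_2$ and $D_4$, compact over $\mathbb R$ and split over every $\Z_v$. The symmetric group $\fS$ acts on $G$ and fixes $H$, and $G^\sigma=H$ for an element $\sigma$ of order $3$. We have
\[
G(\A_f)=G(\Q)G(\hat\Z),\qquad \Gamma:=G(\Z)\cong\Omega_8^+(2),\qquad H(\Z)\cong\G_2(2);
\]
see \cite{Gr1}. We use the following facts from \cite{Atlas}.
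\begin{itemize}
\item The group $H(\Z)$ has order $12096$ and one class of elements of order $7$. Fix such an element $\gamma$.
\item The coset $\Gamma\sigma$ contains one $\Gamma$-class of elements of order $21$, that of $\gamma\sigma$. Its centralizer in $\Gamma$ has order $7$.
\item The coset $\Gamma\sigma$ contains two $\Gamma$-classes of elements of order $3$.
\end{itemize}
The last two classes are represented by $\sigma$ and $\gamma'\sigma$, where $\gamma'\in H(\Z)$ has order $3$ and trace $1$ in dimension $7$. Indeed, their traces on the Lie algebra of $G$ are $7$ and $-2$.

Let $q>7$ be a prime congruent to $1$ modulo $3$, and work over $\F_q$. Let $S$ be a Coxeter torus of $H$, and let $T$ be its centralizer in $G$, a Coxeter torus of $G$. The group $S(\F_q)$ is cyclic of order $q^2-q+1$, which is prime to $3(q+1)$. Hence
\[
T(\F_q)=S(\F_q)\times T',\qquad |T'|=(q+1)^2,
\]
and $1-\sigma$ is bijective on $T'$. The rational Weyl groups of $S$ and $T$ are cyclic of order $6$, generated by the $q$-th power map.

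Every root of $H$ is faithful on $S(\F_q)$. So, for $1\ne h\in S(\F_q)$, the centralizer of $h\sigma$ in $G$ is $Z_H(h)=S$. Moreover $h\sigma$ and $h'\sigma$ are conjugate if and only if $h'=h^{q^i}$ for some $i$.

Let $\tau$ be a character of $S(\F_q)$ of order $m>1$. Extend it to $T(\F_q)\rtimes\fS$, trivially on $T'$ and $\fS$. It is in general position. A regular cocharacter of $S$ defines an $\fS$-stable Borel subgroup of $G$ over $\bar\F_q$; let $B_u$ be its unipotent radical. The group $(G(\F_q)\times T(\F_q))\rtimes\fS$ acts on
\[
Y=\{y\in G: y^{-1}\Fr_q(y)\in B_u\}.
\]
By \cite[6.8, 9.7, 9.9]{DL}, the $\tau$-part of $H^*_c(Y,\Ql)$ lies in a single even degree and is irreducible under $G(\F_q)$. We denote this representation of $G(\F_q)\rtimes\fS$ by $R_\tau$. It is self-dual on $G(\F_q)$, and its pullback to $\SO_8(\F_q)$ is $R(\xi,1)$ for some $\xi$ of order $m$. The following is a case of the character formula of \cite{DM}.

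\begin{lemma}\label{character}
For $g\in G(\F_q)\sigma$, the trace of $R_\tau(g)$ lies in the subfield of $\Q(\mu_m)$ fixed by $q\in(\Z/m)^\times$. It vanishes unless the semisimple part of $g$ is conjugate to $h\sigma$ for some $h\in S(\F_q)$. Moreover,
\[
\tr R_\tau(h\sigma)=\sum_{i=0}^5\tau(h^{q^i})\quad(h\ne1),\qquad
\tr R_\tau(\sigma)=(q^2-1)^2(q^2+q+1).
\]
\end{lemma}

\begin{proof}
Each element of $hT'\sigma$ is $T'$-conjugate to $h\sigma$. Therefore
\[
\tr R_\tau(g)=|S(\F_q)|^{-1}\sum_{h\in S(\F_q)}\tau(h)\,\mathcal L(g,h),
\]
where $\mathcal L(g,h)\in\Z$ is the Lefschetz number of $y\mapsto gy(h\sigma)^{-1}$ on $Y$. Let $g=g_sg_u$ be the Jordan decomposition. By \cite[3.2]{DL}, $\mathcal L(g,h)$ is the Lefschetz number of $g_u$ on $\{y\in Y:y^{-1}g_sy=h\sigma\}$. This proves the vanishing statement. The centralizer of $h\sigma$ is connected, so geometric and rational conjugacy to $h\sigma$ agree.

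If $g_s=h\sigma$ with $h\ne1$, then $g_u=1$ and the fixed set is $Y\cap S=S(\F_q)$. This gives the first formula. If $g_s=\sigma$, only $h=1$ contributes, so the trace is rational. The fixed set $Y\cap H$ is then the variety attached to $(H,S)$, whose Euler characteristic is $(q^2-1)(q^6-1)$. This gives the second formula.
\end{proof}

\section{Parameters that control the spinor norm}

The next proposition extends the use of the prime $2$ in \cite[\S4]{KLS2}. We regard parameters as Weil--Deligne representations. The semisimplified reduction modulo $\ell$ of the underlying representation of the Weil group is denoted by a bar.

\begin{Prop}\label{auxiliary}
Let $\ell$ be odd. There exist a prime $s$ with $\left(\frac s\ell\right)=-1$, a finite non-empty $\mathrm{Aut}(\mathbb C)$-stable set $\Phi$ of discrete parameters for $\Sp_{2n}(\Q_s)$, and a positive integer $k_0$, such that every $\phi\in\Phi$ has the following properties.
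\begin{enumerate}
\item No character of order $2$ is a constituent of $\bar\phi$.
\item If $k_0\mid k$, every homomorphism $W_{\Q_s}\to\SO_{2n+1}(\F_{\ell^k})$ with semisimplification $\bar\phi$ has image in $\Omega_{2n+1}(\F_{\ell^k})$.
\end{enumerate}
If $\ell>2n+1$, we may take any prime $s$ that is a primitive root modulo $\ell$, the Steinberg parameter alone, and $k_0=2$.
\end{Prop}

\begin{proof}
For $\ell=3$ take $s=2$ and the parameter $\phi_2$ of \cite[Proposition 4.1]{KLS2}. It is induced from a quadratic character, and it stays irreducible modulo $3$. The abelianization of its image has odd order, so both properties hold with $k_0=1$.

Let $\ell\ge5$. It suffices to arrange that the only orthogonal irreducible constituent of $\bar\phi$ is the trivial one. Property (1) is then clear. Choose $k_0$ so that all constituents are defined over $\F_{\ell^{k_0}}$ and their determinants take square values there. Given a homomorphism as in (2), let $U$ be a maximal invariant totally isotropic subspace. Then $U^\perp/U$ is an orthogonal sum of irreducible orthogonal representations, so it is trivial. The spinor norm is therefore $\det|_U$ modulo squares, which is trivial.

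Let $s$ be a primitive root modulo $\ell$. If $\ell>2n+1$, the constituents of the Steinberg parameter are $|\cdot|^i$ with $|i|\le n$. Only the trivial one is self-dual modulo $\ell$.

In the remaining cases take $s$ odd. Let $K/\Q_s$ be a ramified quadratic extension. Let $\eta$ be a wildly ramified character of $K^\times$ which extends the quadratic character of $K/\Q_s$. Its induction $\psi$ is a two-dimensional symplectic representation with finite image, and $\bar\psi$ is irreducible on inertia. Writing $[j]$ for the $j$-dimensional representation of $\mathrm{SL}_2$, let $\Phi$ consist of the conjugates of
\[
(\psi\otimes[n])\oplus[1]\quad(n\text{ even}),\qquad
(\psi\otimes[n-1])\oplus[3]\quad(n\text{ odd}).
\]
These conjugates have the same shape. The non-trivial constituents of the reduction are unramified twists $\bar\psi\otimes\chi$ and possibly $|\cdot|^{\pm1}$. The latter are not self-dual, as $\ell\ge5$. If $\bar\psi\otimes\chi$ is self-dual, then $\chi^2=1$ by Schur's lemma for inertia, and so $\bar\psi\otimes\chi$ is symplectic.
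\end{proof}

\section{Global forms}

\subsection{Type $\G_2$}\label{formsG}

Let $p\nmid42\ell$ be a prime, and let $q$ be a prime of order $6$ modulo $p$. We fix notation and impose congruences as follows:
\[
\begin{array}{|c|c|c|l|}\hline
 & m & N & \text{conditions on } q\\ \hline
\ell\ne7 & 7p & 3 & q\equiv1\ (24\ell),\quad q\equiv3\ (49)\\
\ell=7 & p & 1 & q\equiv5\ (8),\quad q\equiv4\ (9),\quad q\equiv2\ (49)\\ \hline
\end{array}
\]
In both cases $m$ is odd, prime to $\ell$, and divides $q^2-q+1$. Also
\begin{equation}\label{split}
q\text{ splits in every quadratic field unramified at the primes not dividing }N\ell.
\end{equation}
Fix a character $\tau$ of $S(\F_q)$ of order $m$. Let $e$ be the order of $\ell$ in $(\Z/m)^\times/\langle q\rangle$. We write $E_j$ for the unramified extension of $\Q_\ell$ of degree $j$.

Let $M$ be the space of $\Ql$-valued functions on
\[
G(\Q)\backslash G(\A_f)/K(Nq)=\Gamma\backslash G(\Z/Nq),
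\]
where $K(Nq)$ is the principal congruence subgroup. The group $G(\Z/Nq)\rtimes\fS$ acts on $M$. The Hecke operators at $v\nmid Nq\ell$ decompose $M$ into eigenspaces $M_c$, where $c=(c_v)$ is a family of semisimple classes in $\Spin_8(\Ql)$, and $\sigma M_c=M_{\sigma c}$. The half-sum of the positive roots of $G$ is in the root lattice, so the Satake isomorphism is defined over $\Z[1/v]$.

A semisimple class in $\Spin_8$ is determined by the four fundamental characters, three of which are permuted by $\fS$. On $\G_2\subset\Spin_8$ these three restrict to $\chi_7+1$, and the fourth restricts to $\chi_{14}+2\chi_7$. The pair $(\chi_7,\chi_{14})$ takes all values. Hence every $\sigma$-stable class meets $\G_2$ and is $\fS$-stable.

Let $\mathcal C$ be the finite set of $\sigma$-stable systems $c$ occurring in $M$. For $c\in\mathcal C$, the group $G(\Z/N)\rtimes\fS$ acts on $(R_\tau\otimes M_c)^{G(\F_q)}$. Letting $\gamma$ act through its image in $G(\Z/N)$, we put
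\[
\mu(c)=\tr\bigl(\gamma\sigma\mid(R_\tau\otimes M_c)^{G(\F_q)}\bigr).
\]

\begin{Prop}\label{countG}
The function $\mu$ is integer-valued and invariant under $\Gal(\Ql/E_e)$. Its sum is
\[
\sum_{c\in\mathcal C}\mu(c)=
\begin{cases}
-1&\text{if }\ell\ne7,\\
(q^2-1)^2(q^2+q+1)/12096&\text{if }\ell=7.
\end{cases}
\]
\end{Prop}

\begin{proof}
In $H(\Z)\times\fS$ the element $\gamma\sigma$ is conjugate to every generator of $\langle\gamma\sigma\rangle$. So $\mu(c)\in\Z$. We have
\[
\mu(c)=|G(\F_q)|^{-1}\sum_{g\in G(\F_q)}\tr R_\tau(g\sigma)\,\tr\bigl((\gamma,g)\sigma\mid M_c\bigr),
\]
and $\tr R_\tau(g\sigma)\in E_e$ by Lemma \ref{character}. Thus $\mu(\alpha c)=\alpha\mu(c)=\mu(c)$ for $\alpha\in\Gal(\Ql/E_e)$.

The eigenspaces that are not $\sigma$-stable contribute nothing to a trace. The sum is therefore the trace of $\gamma\sigma$ on $M'=(R_\tau\otimes M)^{G(\F_q)}$.

Suppose $\ell\ne7$. The simple group $\Gamma$ embeds in $G(\F_3)$, and $M'$ is induced from the representation $R_\tau$ of $\Gamma\rtimes\fS$. Modulo $3$, the element $\gamma$ generates a Coxeter torus of $H(\F_3)$, of order $3^2-3+1=7$. So the centralizers of $\gamma\sigma$ in $\Gamma$ and in $G(\F_3)$ both have order $7$. As $\Gamma\sigma$ has only one class of order $21$, the trace equals $\tr R_\tau(\gamma\sigma)$. By Sylow's theorem, $\gamma$ modulo $q$ is $H(\F_q)$-conjugate to some $h\in S(\F_q)$. Since $7$ divides $q^2-q+1$ exactly once, $\tau(h)$ is a primitive seventh root of unity. Since $q$ is a primitive root modulo $7$, Lemma \ref{character} gives $-1$.

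Suppose $\ell=7$. Then $M'=R_\tau^\Gamma$, and the trace is the average of $\tr R_\tau$ over $\Gamma\sigma$. The elements of this coset have order prime to $q(q^2-q+1)$. By Lemma \ref{character}, only those conjugate to $\sigma$ modulo $q$ contribute. They have order $3$, and the traces on the Lie algebra show that they form the $\Gamma$-class of $\sigma$. The average is thus $\tr R_\tau(\sigma)/|H(\Z)|$.
\end{proof}

\subsection{Type $\B_n$}\label{formsB}

Let $\ell$ be odd and $t$ large. By Zsigmondy's theorem there is a prime $p$ modulo which $\ell$ has order $2nt$. Put $m=p$ if $n\ne3$. If $n=3$, put $m=pp'$, where $\ell$ has order $2t$ modulo the prime $p'$. These primes exceed $t$, so we may assume that they exceed $2n+1$.

Let $q>\max(2n+1,\ell)$ be a prime with
\[
q\equiv\ell^t\pmod m,\qquad q\equiv5\pmod8.
\]
Then $m\mid q^n+1$. Let $w$ be the largest divisor of $q^n+1$ composed of odd primes $\le2n+1$. Fix a root of unity $\xi_0$ of order $m$, and put $\Xi=\xi_0\mu_w$. Since $q$ has order $2n$ modulo $p$, the parameters $\phi(\xi)$ for $\xi\in\Xi$ are defined and distinct.

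Let $V$ be a spaced representation of $\Sp_{2n}$. We use two variants.
\begin{itemize}
\item[(I)] We assume that $q\equiv1\pmod\ell$ and that $-1$ acts trivially on $V$. We put $d=1$.
\item[(II)] We fix $s$ and $\Phi$ as in Proposition \ref{auxiliary}, and assume $q\ne s$. For each $\phi\in\Phi$ we choose a member $\pi_\phi$ of its packet. We let $d$ be the sum of the formal degrees of those $\pi_\phi$ on which $-1$ acts by the same sign as on $V$. Here $\Sp_{2n}(\Z_s)$ has volume $1$.
\end{itemize}
Consider the following conditions on a family of local parameters: the infinitesimal character is that of $V$; the parameter at $q$ is $\phi(\xi)\oplus\chi_q$ with $\xi\in\Xi$; in variant (II) the parameter at $s$ lies in $\Phi$; all other primes are unramified. Let $\cA$ be the set of self-dual cuspidal representations of $\GL_{2n+1}(\A)$ with trivial central character that satisfy them.

\begin{lemma}\label{irreducible}
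Let $\pi$ be a discrete automorphic representation of $\Sp_{2n}(\A)$ satisfying these conditions, with lift $\Pi$. Then the reduction $\bar\rho_\Pi$ is irreducible. In particular $\Pi\in\cA$.
\end{lemma}

\begin{proof}
The reduction of $\phi(\xi)$ is irreducible, because an inertia element of order $p$ has $2n$ distinct eigenvalues which Frobenius permutes cyclically. So a reducible $\bar\rho_\Pi$ has exactly two constituents, one of them a character $\chi$ restricting to $\chi_q$. By self-duality $\chi$ has order $2$. In variant (II) it is trivial on $W_{\Q_s}$, by Proposition \ref{auxiliary}(1). In either variant it is then ramified only at $\ell$, so it is the Legendre symbol modulo $\ell$. This contradicts $\left(\frac q\ell\right)=1$ in variant (I), and $\left(\frac s\ell\right)=-1$ in variant (II).
\end{proof}

\begin{Prop}\label{countB}
The set $\cA$ is stable under $\Gal(\Ql/E_t)$, and
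\[
|\cA|=2^{1-n}\,d\,\dim V\,\frac{w}{q^n+1}\prod_{i=1}^n|\zeta(1-2i)|\,(q^{2i}-1).
\]
\end{Prop}

\begin{proof}
Regular algebraic cuspidal representations are defined over number fields and are permuted by automorphisms of $\mathbb C$ \cite[Th\'eor\`eme 3.13]{Cl}. These automorphisms commute with the local Langlands correspondence for $\GL_{2n+1}$, as $2n+1$ is odd. An element of $\Gal(\Ql/E_t)$ preserves $\mu_w$ and raises $\xi_0$ to a power of $q$. This proves stability.

We apply Arthur's formula \cite[Theorem 6.1]{Ar1} for the $L^2$-Lefschetz number, with coefficients in $V$, of a function $f=\prod f_v$ on $\Sp_{2n}(\A_f)$. Let $f_q$ be the character of the dual of $R=\bigoplus_{\xi\in\Xi}R(\xi)$, supported on $\Sp_{2n}(\Z_q)$. In variant (II), let $f_s$ be the sum of pseudo-coefficients of the $\pi_\phi$. At all other primes take the unit of the spherical Hecke algebra.

The representations on the spectral side are tempered by Theorem \ref{reciprocity}. Those that contribute therefore have a discrete series component at infinity, a component from Theorem \ref{local} at $q$, and in variant (II) some $\pi_\phi$ at $s$. By Lemma \ref{irreducible} they lift to $\cA$. Conversely, by the last part of Theorem \ref{reciprocity}, each $\Pi\in\cA$ gives one contributing representation for each of the $2^n$ members of the discrete series packet. So the Lefschetz number is $\pm2^n|\cA|$.

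The constant terms of $f_q$ vanish. Hence the geometric side is a sum over semisimple $g\in\Sp_{2n}(\Q)$ that are elliptic at infinity. A contributing $g$ lies in a compact subgroup at every place, so it has finite order. The prime factors of this order are at most $2n+1$. The character of $R$ vanishes at an element of such order unless it is conjugate into the Coxeter torus. Summing over $\mu_w$ shows that it also vanishes unless the odd part of the order is $1$. As $q^n+1\equiv2\pmod4$, only $g=\pm1$ remain. Together they contribute
\[
2\,\chi(\Sp_{2n}(\Z))\,d\,\dim V\dim R .
\]
Finally $\chi(\Sp_{2n}(\Z))=\prod_{i=1}^n\zeta(1-2i)$ by \cite{Ha}.
\end{proof}

In variant (I) there is no local control of the spinor norm. The next lemma takes its place.

\begin{lemma}\label{spin}
In variant {\rm(I)}, suppose that $\Pi\in\cA$ is fixed by $\Gal(\Ql/E)$, where $E\supset E_t$. Then $v^{n(n+1)/2}\det(1+\rho_\Pi(\Fr_v))/2$ is a square in $E$ for every prime $v\ne q,\ell$.
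\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of holomorphic cusp forms on $\PGSp_{2n}$ of principal level $q$, with the weight determined by $V$. It has a $\Q$-structure preserved by $\PGSp_{2n}(\F_q)$ and by the Hecke operators \cite{FC}. Let $\xi\in\Xi$ correspond to $\Pi_q$. It has odd order, so it comes from a unique character of odd order of the Coxeter torus of $\PGSp_{2n}(\F_q)$. This extends $R(\xi)$ to that group, with character values in $E$.

By strong approximation, restriction to $\Sp_{2n}$ identifies $\mathrm{Hom}_{\PGSp_{2n}(\F_q)}(R(\xi),\mathcal S)$ with the analogous space for $\Sp_{2n}$. By multiplicity one, the Hecke eigenvalues of $\Pi$ cut out a line in it. The minuscule Hecke operator $T(v)$ of $\PGSp_{2n}$ acts on this line by a scalar $a_v$. It lies in $E$, because both $\Pi$ and the extension of $R(\xi)$ are fixed by $\Gal(\Ql/E)$.

The Satake transform of $T(v)$ is $v^{n(n+1)/4}$ times the spin character. The square of the spin character at a lift of $g\in\SO_{2n+1}$ is $\det(1+g)/2$. So the number in the statement is $a_v^2$.
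\end{proof}

\section{Galois representations}

We return to the setting of \S\ref{formsG}. The trivial representation of $G$ is not spaced, so we use a standard congruence argument.

\begin{Prop}\label{galois}
Let $c\in\mathcal C$ satisfy $\mu(c)\ne0$. There is a continuous semisimple representation $\rho_c:G_\Q\to\GL_8(\Ql)$ with the following properties.
\begin{enumerate}
\item For $v\nmid Nq\ell$ it is unramified, and $\rho_c(\Fr_v)$ has the characteristic polynomial of $c_v$ in the standard representation.
\item It is tame at $q$. A generator of inertia has eigenvalues $1,1$ and $\xi^{q^i}$, $0\le i<6$, where $\xi$ has order $m$.
\end{enumerate}
\end{Prop}

\begin{proof}
The system $c$ occurs in $(R_\tau\otimes M)^{G(\F_q)}$. Let $V$ be the representation of $G$ of highest weight $(5,4,3,2)$, which is spaced. Let $\cO$ be the ring of integers of a large finite extension of $\Q_\ell$. Fix $\cO$-lattices in $R_\tau$ and $V$, stable under $G(\Z_q)$ and $G(\Z_\ell)$ respectively. For $j\ge1$, let $M_j$ be the module of algebraic modular forms of level $K(N\ell^j)$ with values in the tensor product of these lattices. Let $\mathbb T_j$ be its Hecke algebra away from $Nq\ell$. It is reduced and finite flat over $\cO$.

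An eigenform in $M_j\otimes\Ql$ generates a space of automorphic forms stable under $G(\mathbb R)\times G(\hat\Z)$. Since $G$ has class number one, some form in this space is non-zero at $1$. So the space has non-zero pullback to $\SO(\mathbb O)$. Theorems \ref{reciprocity} and \ref{local} now attach to each character of $\mathbb T_j$ a Galois representation, whose restriction to inertia at $q$ is that of $\phi(\xi)\oplus1\oplus1$. By Chebotarev's theorem their traces form a continuous $\mathbb T_j$-valued pseudo-character of dimension $8$.

We have $\Gamma\cap K(N\ell^j)=1$, and $K(N\ell^j)$ acts trivially on the lattice in $V$ modulo $\ell^j$. Hence $M_j/\ell^j$ is a direct sum of copies of the corresponding module with $V$ omitted. It follows that $c$ modulo $\ell^j$ factors through $\mathbb T_j$. We obtain pseudo-characters with values in $\cO/\ell^j$, which are compatible by Chebotarev's theorem. Their limit is the trace of a semisimple representation $\rho_c$ \cite{Tay}. The same congruences apply to all coefficients of the characteristic polynomials, which gives (1). The trace on inertia gives (2), because wild inertia has finite image.
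\end{proof}

\section{Zariski closure}

\begin{Thm}\label{zariski}
If $p$ exceeds an absolute constant and $\mu(c)\ne0$, then the Zariski closure of the image of $\rho_c$ is $\G_2$, acting as $7\oplus1$. The image of inertia at $q$ is cyclic of order $m$.
\end{Thm}

\begin{proof}
Let $L\subset\GL(U)$ be the Zariski closure; it is reductive. The classes $c_v$ meet $\G_2$. So, by Chebotarev's theorem, every element of $L$ has eigenvalues of the form
\begin{equation}\label{shape}
1,\ 1,\ a^{\pm1},\ b^{\pm1},\ (ab)^{\pm1}.
\end{equation}
In particular $U$ is self-dual and $L^\circ$ has rank at most $2$.

Let $x$ be an element of order $p$ in the image of inertia at $q$, and let $y$ be the image of a Frobenius element, so that $yxy^{-1}=x^q$. The $m$-th power of any inertia element is unipotent, and $m$ is odd. Hence an algebraic character of $L$ of order $2$ gives a Galois character unramified at $q$. By \eqref{split},
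\begin{equation}\label{indextwo}
y\text{ lies in every closed subgroup of index }2\text{ of }L.
\end{equation}

The space $(x-1)U$ has dimension $6$ and is irreducible under $\langle x,y\rangle$. Let $U_1$ be the irreducible $L$-summand containing it; it is self-dual. We claim that $\dim U_1\ge7$. Otherwise $y$ permutes six lines spanning $U_1$ cyclically, and $\det(y|U_1)=1$ by \eqref{indextwo}. Its characteristic polynomial on $U_1$ is then $X^6+1$. No root of this polynomial is $1$ or the product of two roots. This contradicts \eqref{shape}.

Let $D$ be the derived group of $L^\circ$, and let $C$ be its centralizer in $L$. Then $C^\circ$ is a torus. We claim that $C$ has no element of order $p$. Such an element permutes the at most $8$ weights of $C^\circ$ trivially, so it centralizes $C^\circ$. By Schur's theorem on groups with center of finite index, finitely many such elements generate a finite group. By Jordan's theorem they commute, as $p$ is large. So together with $1$ they form an elementary abelian $p$-group $P$, which is normal in $L$.

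Since $p>8$, some element of $P$ lies outside the kernels of all non-trivial characters of $P$ in $U$. By \eqref{shape}, $\dim U^P\ge2$. The $L$-stable space $U^P$ therefore meets $U_1$, and so contains it. As determinants are $1$, we get $P=1$. This proves the claim.

The group $D$ has at most one non-trivial outer automorphism, so $DC$ has index at most $2$ in $L$. Thus $x,y\in DC$. The center of $D$ has order prime to $p$, so the claim gives $x\in D$. Now $x$ and $x^q$ are conjugate in $D$, hence under the Weyl group of a maximal torus containing $x$. This Weyl group has an element of order divisible by $6$. Since the rank is at most $2$, we conclude that $D=\G_2$ and $U=7\oplus1$. The group $C$ acts by scalars on the two summands, and \eqref{shape} forces $C=1$. So $L=\G_2$.

A semisimple class of $\G_2$ is determined by its characteristic polynomial. Hence the semisimple part of a generator of inertia has the values
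\begin{equation}\label{roots}
\xi^{q^i}\text{ on the short roots},\qquad \xi^{(q+1)q^i}\text{ on the long roots}.
\end{equation}
It is regular, so the generator is semisimple, of order $m$.
\end{proof}

\section{Group-theoretic criteria}

\begin{Prop}\label{criterionG}
Let $p>19$ be a prime different from $\ell$, and let $q$ have order $6$ modulo $p$. Let $\Delta\subset\G_2(\Fl)$ be a finite group containing an element $x$ of order $p$ and an element $y$ with $yxy^{-1}=x^q$. Suppose that $y$ lies in every subgroup of index $2$ of $\Delta$. Then $\Delta$ is conjugate to some $\G_2(\F_{\ell^k})$, or $\ell=3$ and $\Delta$ is conjugate to a Ree group ${}^2\G_2(3^j)$.
\end{Prop}

\begin{proof}
Choose a minimal group $\Delta'\supset\Delta$ of one of these two kinds. We use the classification of its maximal subgroups \cite{Co,Kl}. A maximal subgroup whose order has a prime factor greater than $19$ is either again of one of these kinds, or lies in a parabolic subgroup or a closed subgroup of type $A_1$, $A_1A_1$ or $A_2.2$.

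So if $\Delta\ne\Delta'$, then $\Delta$ lies in a proper closed subgroup $L$ of $\G_2$ with at most two components. Then $x,y\in L^\circ$. As in the previous proof, the Weyl group of the reductive quotient of $L^\circ$ has an element of order divisible by $6$. This is impossible for a proper subgroup of $\G_2$.
\end{proof}

\begin{Prop}\label{criterionB}
Let $\ell$ be odd. There is a constant $A=A(n,\ell)$ with the following property. Let $\Delta\subset\SO_{2n+1}(\Fl)$ be finite and irreducible. Suppose that $\Delta$ contains an element $x$ of prime order $p>A$ with distinct eigenvalues $1,\eta,\eta^q,\dots,\eta^{q^{2n-1}}$, and an element $y$ with $yxy^{-1}=x^q$. If $n=3$, suppose also that $\Delta$ contains an element of prime order $p'>A$ with an eigenvalue $\eta'\neq1$ of multiplicity $3$. Then $\Delta$ is conjugate to $\Omega_{2n+1}(\F_{\ell^k})$ or $\SO_{2n+1}(\F_{\ell^k})$ for some $k$.
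\end{Prop}

\begin{proof}
By \cite[Theorem 0.5]{LP} there is an $A\ge3$ such that any other finite subgroup lies in a proper closed subgroup $L$ with at most $A$ components. Suppose $\Delta\subset L$, and let $U$ be the standard representation. Then $L^\circ$ is reductive and contains $x$. The connected centralizer of $x$ in $L^\circ$ is a maximal torus, normalized by $y$. It has the weight $0$ once, on the non-isotropic line $U^x$, and $2n$ other weights which $y$ permutes cyclically.

The irreducible $L^\circ$-summands of $U$ are conjugate under $L$, and only one of them can contain the weight $0$. So $L^\circ$ is irreducible, hence semisimple. Write $U$ as a tensor product over its simple factors. Each tensor factor has the weight $0$. If there were two factors, some weights would have one non-zero component and others two, and $y$ could not permute them transitively. So $L^\circ$ is simple. Its non-zero weights have equal length, and hence form a single Weyl orbit.

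If $y$ acts on $L^\circ$ by an inner automorphism, a Weyl group element permutes the non-zero weights cyclically. By \cite[Proposition 7.2]{KLS2}, either $L^\circ=\SO_{2n+1}$, which is excluded, or $n=3$ and $L^\circ=\G_2$.

If $y$ acts by an outer automorphism, $L^\circ$ is simply laced of rank at least $2$. By \cite[Proposition 7.1]{KLS2}, $U$ is a Frobenius twist of the irreducible module whose highest weight is the highest root. In odd characteristic its zero weight space has dimension at least the rank minus one. So $L^\circ$ has type $A_2$, and again $n=3$.

In both cases three non-zero weights sum to zero. The element of order $p'$ lies in $L^\circ$, and each non-zero weight takes the value $\eta'^{\pm1}$ on it. Thus $\eta'^3=1$, a contradiction.
\end{proof}

\begin{lemma}\label{field}
Let $\Delta$ contain $\G_2(\F_{\ell^k})$ or $\Omega_{2n+1}(\F_{\ell^k})$ in its standard representation, with $\ell^k>9$. If all traces of elements of $\Delta$ lie in $\F_{\ell^j}$, then $k\mid j$.
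\end{lemma}

\begin{proof}
Let $a$ generate $\F_{\ell^k}^\times$. In $\Omega_{2n+1}$ there is an element of trace $a^2+a^{-2}+2n-1$. In $\G_2$, the images of $\mathrm{diag}(a,a^{-1})$ in the short and long root subgroups $\mathrm{SL}_2$ have traces differing by $a^2+a^{-2}-2$. So $a^2+a^{-2}\in\F_{\ell^j}$. If this element lay in a proper subfield of $\F_{\ell^k}$, the order of $a^2$ would be at most $\ell^{k/2}+1$. That order is at least $(\ell^k-1)/2$, which is larger.
\end{proof}

\section{Main Theorem}

\begin{lemma}\label{orbit}
Let $\Gal(\Ql/E_j)$ act continuously on a finite set, and let $\mu$ be an invariant integer-valued function on it with sum $\Sigma\ne0$. For every prime $r$ there is an element $c$ with $\mu(c)\ne0$ whose stabilizer is $\Gal(\Ql/E)$, where $E$ has residue field $\F_{\ell^{jf}}$ and $\ord_rf\le\ord_r\Sigma$.
\end{lemma}

\begin{proof}
Some orbit on which $\mu\ne0$ has length of valuation at most $\ord_r\Sigma$. This length is $[E:E_j]$, which is a multiple of $f$.
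\end{proof}

We now prove Theorem \ref{main}. Write $Q=\ell^t$ and fix a prime $r$. We must realize $X(\ell^k)$ for a multiple $k$ of $t$ with $\ord_r(k/t)$ within the stated bound. We are free to multiply $t$ by integers prime to $r$, so we may take it as large as we like.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\zeta$ be a primitive sixth root of unity. Define $\beta\in\Z[\zeta]$ by
\[
\beta=\begin{cases}
\ell\zeta^{-i}&\text{if }\ell\ne3,7\text{ and }\ell\equiv3^i\pmod7,\\
(1+\zeta)\zeta^{-4}&\text{if }\ell=3,\\
7^6&\text{if }\ell=7.
\end{cases}
\]
Put $t'=2t$ if $\ell=3$, and $t'=t$ otherwise. By \cite{Pe}, the order modulo $\mathfrak p$ of a non-zero algebraic number that is not a root of unity can have any prescribed valuations at finitely many primes, for a positive density of $\mathfrak p$. So there is a prime $\mathfrak p$ of $\Z[\zeta]$ of degree one, above an arbitrarily large prime $p$, such that the order $e'$ of $\beta$ modulo $\mathfrak p$ satisfies $t'\mid e'$ and $r\nmid e'/t'$.

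Choose a prime $q\equiv\zeta\pmod{\mathfrak p}$ satisfying the congruences of \S\ref{formsG}. If $\ell=7$ and $r\nmid42$, require also $q\equiv2\pmod r$. Then the sum in Proposition \ref{countG} is prime to $r$. For $\ell\ne7$ this is clear. For $\ell=7$, the number $(q^2-1)^2(q^2+q+1)$ has valuations $6,3,1$ at $2,3,7$, as does $12096$; and it is congruent to $63$ modulo $r$ if $r\nmid42$.

If $\ell\ne7$, the map $(3^i,z)\mapsto z\zeta^{-i}$ identifies $(\Z/7p)^\times/\langle q\rangle$ with $\F_p^\times$. If $\ell=7$, the sixth power map embeds $\F_p^\times/\langle q\rangle$ in $\F_p^\times$. Hence $e=e'$ for $\ell\ne3$. For $\ell=3$, the class of $q+1$ has order $e'$. As $(q+1)^2\equiv3q\pmod m$, we then have $e=e'/2$. In every case $t\mid e$ and $r\nmid e/t$.

Lemma \ref{orbit} gives a system $c$ with $\mu(c)\ne0$, defined over a field with residue field $\F_{\ell^{ef}}$, where $r\nmid f$. By Theorem \ref{zariski}, $\rho_c$ takes values in $\G_2(\Ql)$. Its compact image can be conjugated into $\G_2(\bar\Z_\ell)$ \cite{La}. Let $\Delta\subset\G_2(\Fl)$ be the image of the reduction. Inertia at $q$ is generated in $\Delta$ by an element $z$ of odd order $m$. In view of \eqref{split}, Proposition \ref{criterionG} applies.

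Suppose that $\Delta$ is a Ree group. It is then the fixed group of $\theta^j$, where $j$ is odd and $\theta$ is the special isogeny. The short root values of $\theta(z)$ are the long root values of $z$. By \eqref{roots}, $\theta(z)$ is conjugate to $z^{q+1}$. Hence $(q+1)^j\in\langle q\rangle$ modulo $m$, which is impossible because $e'$ is even.

So $\Delta$ is conjugate to $\G_2(\F_{\ell^k})$. The set of eigenvalues of $z$ is stable under $\ell^k$-th powers, so $e\mid k$. Lemma \ref{field} gives $k\mid ef$. Therefore $t\mid k$ and $r\nmid k/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
We use the data of \S\ref{formsB}, with $t$ so large that $p$ and $p'$ exceed $A(n,\ell)$, $\ell$ and $r$. Whenever $\cA$ is non-empty, Lemma \ref{orbit} with $\mu=1$ gives $\Pi\in\cA$, defined over a field with residue field $\F_{\ell^{tf}}$, where $\ord_rf\le\ord_r|\cA|$.

The representation $\bar\rho_\Pi$ is irreducible by Lemma \ref{irreducible}. It is self-dual of odd dimension with determinant $1$, so its image $\Delta$ lies in $\SO_{2n+1}(\Fl)$. The decomposition group at $q$ supplies the elements needed in Proposition \ref{criterionB}; for $n=3$ note that $q\equiv-1\pmod{p'}$. So $\Delta$ is $\Omega_{2n+1}(\F_{\ell^k})$ or $\SO_{2n+1}(\F_{\ell^k})$. The eigenvalues of $x$ show that $\ell^k$ is a power of $\ell^t$ modulo $p$. Together with Lemma \ref{field}, this gives
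\[
t\mid k\mid tf,\qquad\text{so that}\qquad \ord_r(k/t)\le\ord_r|\cA|.
\]
It remains to bound $\ord_r|\cA|$ and to exclude $\SO_{2n+1}$. Recall that the denominator of $\zeta(1-2i)$ has valuation $1+\ord_r(2i)$ at $r$ if $r-1$ divides $2i$, and valuation $0$ otherwise.

\smallskip
\emph{The case $r=2$.} Doubling $t$ if necessary, assume that $tn(n+1)/2$ is even. Use variant (I), and let the highest weight of $V$ be the sum of the positive roots. Then $V$ is spaced and $\dim V=3^{n^2}$. Since $q\equiv5\pmod8$, we have $\ord_2(q^{2i}-1)=3+\ord_2i$ and $\ord_2(q^n+1)=1$. Proposition \ref{countB} gives
\[
\ord_2|\cA|=(1-n)-1+n=0.
\]
So $k/t$ is odd, and $\F_{\ell^{tf}}$ has odd degree over $\F_{\ell^k}$.

Our assumption on $t$ makes $v^{n(n+1)/2}$ a square in $\F_{\ell^k}$ for every $v$. By Lemma \ref{spin} and Chebotarev's theorem, $\det(1+g)/2$ is a square in $\F_{\ell^k}$ for all $g\in\Delta$. This fails for $g=\mathrm{diag}(a,a^{-1},1,\dots,1)$, where $a$ generates $\F_{\ell^k}^\times$. Hence $\Delta=\Omega_{2n+1}(\F_{\ell^k})$. This proves that the index is positive, together with the assertions on its $2$-part.

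\smallskip
\emph{The case of odd $r$.} Use variant (II), with $t$ replaced by $k_0t$. Take $q$ to be a primitive root modulo $r^2$. Then $q^{2i}-1$ has the same valuation at $r$ as the denominator of $\zeta(1-2i)$. If $d\ne0$, Proposition \ref{countB} shows that $d$ is rational and that
\[
\ord_r|\cA|\le\ord_r(b_n\,d\,\dim V).
\]
The spinor norm of $\bar\rho_\Pi$ is a Galois character of order at most $2$. It is unramified at $q$, where inertia has image of odd order. It is trivial on $W_{\Q_s}$ by Proposition \ref{auxiliary}(2). So it is ramified at most at $\ell$, and then $\left(\frac s\ell\right)=-1$ forces it to be trivial. Thus $\Delta=\Omega_{2n+1}(\F_{\ell^k})$, and
\begin{equation}\label{bound}
\ord_r\ind(\B_n,Q)\le\ord_r(k_0\,b_n\,d\,\dim V).
\end{equation}

Suppose $\ell>2n+1$. Take $k_0=2$ and the Steinberg parameter at a prime $s$ that is a primitive root modulo both $\ell$ and $r$. Its formal degree $\prod_{i=1}^n(s^{2i-1}-1)$ is prime to $r$. Let the highest weight of $V$ be once or twice the sum of the positive roots, chosen so that $\dim V\in\{3^{n^2},5^{n^2}\}$ is prime to $r$. Then \eqref{bound} proves (3).

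For each of the finitely many odd $\ell\le2n+1$, fix $s$, $\Phi$, $k_0$ and the $\pi_\phi$. Fix also a spaced $V$ whose central character makes $d\ne0$. These data are independent of $t$ and $r$, so \eqref{bound} completes the proof of (2).
\end{proof}

\section{On future directions}\label{last}

The statement one would like is that $X(Q)$ itself occurs over $\Q$ for every $Q$. Theorem \ref{main} falls short of this, and the number of forms alone cannot decide it: five forms might fall into Galois orbits of lengths $2$ and $3$. For the same reason we do not know whether $k/t$ can be made prime to two given primes at once.

We also do not know how to remove the factor $2b_n$ in type $\B_n$. The numerators of zeta values enter because only the center contributes in Proposition \ref{countB}. The count in type $\G_2$ suggests isolating a regular element of finite order instead. This would replace $b_n$ by relative class numbers of cyclotomic fields, whose divisibility by a given prime would then have to be controlled.

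\end{document}
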